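# Core filling and complete stabilization of dark solitons in a spin-imbalanced lattice Fermi superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark solitons are studied in a spin-imbalanced Fermi superfluid made of tunnel-coupled tubes, on the BCS side of the resonance. The Bogoliubov–de Gennes theory is solved without a gradient expansion or a local density approximation, and the filling of the core is obtained in closed form at any temperature, imbalance and velocity. An exact expression for the free energy of an arbitrary three-dimensional pair field shows that the planar soliton is a local minimum if and only if the imbalance exceeds a threshold $\zeta_s$. At low temperature $\zeta_s\simeq T\ln(\pi\Delta/T)$, where $\Delta$ is the gap. Above the threshold the snake instability is absent at every wavelength, whatever the number of tubes and the hopping between them, and a finite barrier protects the soliton. The effective mass diverges at $\zeta_s$ and changes sign.

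## I. Introduction

A dark soliton in a superfluid is a plane across which the phase of the order parameter jumps and on which its modulus is depleted. In a wide cloud the plane bends and breaks up into vortices. This snake instability has been calculated [1] and observed [2] in Fermi gases, and it limits the lifetime of solitons in experiments.

Spin imbalance changes the structure of the soliton. Using an effective field theory (EFT) [3], Lombardi, Van Alphen, Klimin and Tempere showed that unpaired atoms fill the core and modify the effective mass [4]. Their treatment omits the Andreev bound states [5] and evaluates the filling in the local density approximation (LDA). By their own criterion, it applies on the BCS side only close to $T_c$.

Later work asked whether the filling protects the soliton. In the EFT, imbalance increases the largest cloud width for which the soliton survives [6]. Reichl and Mueller saw no snaking of strongly filled solitons in zero-temperature Bogoliubov–de Gennes (BdG) simulations at unitarity, for finite boxes and finite times [7]. A similar suppression appears in simulations of trapped gases [8]. Dutta and Mueller found numerically that one-dimensional soliton trains are dynamically stable with one excess atom per soliton [9].

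Analytic results concern planar profiles. The static kink is well known [10,11]. Its energy as a function of the phase jump was studied for a wire with one unpaired electron [12], and balanced solutions are known at finite current and temperature [13] and at finite velocity [14]. To our knowledge, stability has not been proved for a soliton of unrestricted transverse size, and no finite-temperature threshold has been derived.

In this paper we solve both problems for a weakly attractive gas in an array of coupled tubes, the geometry of the experiments on imbalanced gases in Ref. [15]. Expressing a mean-field energy through scattering data is an idea from the Gross–Neveu model [16], and matrix versions have been used to construct solitons in multicomponent superfluids [17]. The new step is to map an arbitrary three-dimensional pair field onto one matrix scattering problem, and then to determine the sign of every term in the resulting free energy.

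Section II introduces the model and Section III gives the travelling soliton. Section IV treats the filling of the core, the stability range, the dynamics and the limits of the treatment. Section V contains the conclusions.

## II. Model

We consider $N$ parallel tubes along $x$, connected to one another by a real symmetric hopping matrix $h$. A large square array is a three-dimensional superfluid, but no particular form of $h$ is needed. Opposite spins attract within each tube with strength $g$. The imbalance is $\zeta=(\mu_\uparrow-\mu_\downarrow)/2\ge0$, and the pair field is the diagonal matrix $\Psi(x)=\mathrm{diag}(\Psi_1,\dots,\Psi_N)$, with bulk modulus $\Delta$.

We assume $\Delta,T,\zeta,\|h\|\ll E_F$, with arbitrary ratios among these four energies, and linearize the dispersion along the tubes. In units $\hbar=k_B=v_F=1$, and in a frame moving with velocity $v_S$, right and left movers ($\alpha=\pm$) have the BdG Hamiltonians

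$$
H_\alpha=\sigma_3(\alpha p+h)+\begin{pmatrix}0&\Psi\\ \Psi^\dagger&0\end{pmatrix}-\zeta-\alpha u ,\qquad p=-i\partial_x,\quad u=k_Fv_S. \tag{1}
$$

As in Ref. [14], the quasiparticles are in equilibrium in this frame.

The transformation $e^{-i\alpha hx}$ removes the hopping exactly. For $\alpha=+$ it leaves

$$
D=\sigma_3p+\begin{pmatrix}0&Q\\ Q^\dagger&0\end{pmatrix},\qquad Q(x)=e^{ihx}\,\Psi(x)\,e^{-ihx}. \tag{2}
$$

For $\alpha=-$ it leaves $-\sigma_2D^*\sigma_2$, whose spectrum is that of $-D$. The fermionic determinant is therefore the product of $\det(D-z)$ over the points

$$
z=i\omega_n+u\pm\zeta,\qquad \omega_n=(2n+1)\pi T .
$$

The symbol $\sum_z$ denotes the sum over $n$ and over both signs. With $\kappa(z)=\sqrt{\Delta^2-z^2}$, $\mathrm{Re}\,\kappa>0$, the bulk gap equation reads

$$
\frac1g=T\sum_z\frac1{2\kappa}. \tag{3}
$$

We admit all smooth fields $\Psi_j(x)$ that approach $\Delta e^{i\theta_\pm}$ exponentially, together with their derivatives, as $x\to\pm\infty$. The phases $\theta_\pm$ are common to all tubes. This class includes bent solitons and configurations with vortices near the soliton plane.

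To evaluate the determinant, put $k=i\kappa$ and $s=(z+k)/\Delta$. Define the $2N\times N$ solution of $D\Phi=z\Phi$ by

$$
\Phi\to e^{i\theta_-\sigma_3/2}\begin{pmatrix}1/s\\1\end{pmatrix}e^{-ikx}\qquad(x\to-\infty).
$$

For real $z$ with $|z|>\Delta$, its behavior at $x\to+\infty$ defines two $N\times N$ matrices:

$$
\Phi\to e^{i\theta_+\sigma_3/2}\left[\begin{pmatrix}1/s\\1\end{pmatrix}e^{-ikx}A+\begin{pmatrix}1\\1/s\end{pmatrix}e^{ikx}B\right].
$$

Conservation of $\Phi^\dagger\sigma_3\Phi$ gives

$$
A^\dagger A=1+B^\dagger B. \tag{4}
$$

We use the standard properties of the Jost function $a(z)=\det A$ [18,19]. It is analytic off the cuts $|z|\ge\Delta$ of the real axis. Its zeros are the bound-state energies $E_i$, counted with multiplicity. It is the relative determinant of $D-z$, in the sense that $\delta\ln a=\mathrm{Tr}[(D-z)^{-1}\delta D]$ for localized variations.

After eliminating $g$ with Eq. (3), the free energy relative to the uniform state is

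$$
F[\Psi]=T\sum_z\left[\frac{I}{2\kappa}-\ln|a(z)|\right],\qquad I=\int dx\sum_j\left(|\Psi_j|^2-\Delta^2\right). \tag{5}
$$

On a long ring the phase jump must be closed by a counterflow. This costs nothing at $u=0$, and it is included in Section IV.4 for $u\ne0$.

## III. Dark soliton solution

Take the same profile in every tube,

$$
\Psi_E(x)=E-i\kappa_E\tanh\kappa_Ex,\qquad E=\Delta\cos\varphi,\quad \kappa_E=\Delta\sin\varphi, \tag{6}
$$

with $0<\varphi<\pi$. The phase drops by $2\varphi$ across the soliton. Since $Q=\Psi_E\mathbb 1$, the operator $D$ consists of $N$ identical copies. On the subspaces $\sigma_1=\pm1$,

$$
D^2=p^2+\Delta^2-(1\pm1)\,\kappa_E^2\,\mathrm{sech}^2\kappa_Ex .
$$

Each copy is thus reflectionless and has one Andreev state, at energy $E$.

At coinciding points, the two resolvents $(D^2-z^2)^{-1}$ equal $1/2\kappa$ and $[1+\kappa_E^2\,\mathrm{sech}^2\kappa_Ex/(E^2-z^2)]/2\kappa$. For $\mathcal G=(z-D)^{-1}=-(z+D)(D^2-z^2)^{-1}$ this gives

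$$
\mathcal G_{12}(x,x)=-\frac{\Psi_E}{2\kappa}-\frac{\kappa_E^2\,\mathrm{sech}^2\kappa_Ex}{4\kappa(E-z)},\qquad
\mathrm{tr}\,\mathcal G(x,x)=-\frac z\kappa-\frac{\kappa_E^2\,\mathrm{sech}^2\kappa_Ex}{2\kappa(E-z)}. \tag{7}
$$

The self-consistency condition is $\Psi/g+T\sum_z\mathcal G_{12}=0$. By Eqs. (3) and (7), it holds at every $x$ precisely when

$$
W(E,u)\equiv T\sum_z\frac1{\kappa(z)(E-z)}=0. \tag{8}
$$

For $\zeta=0$ this is the solution of Refs. [13,14].

At $u=0$ the set of points $z$ is symmetric under $z\to-z$, so that $W(E,0)=E\,Y(E)$, with

$$
Y(\varepsilon)=T\sum_z\frac1{\kappa(\varepsilon^2-z^2)}
=\frac2\pi\int_{-\infty}^\infty d\xi\,\frac{f_1(\varepsilon)-f_1(E_\xi)}{E_\xi^2-\varepsilon^2}. \tag{9}
$$

Here $E_\xi=\sqrt{\xi^2+\Delta^2}$, and we have used $1/\kappa=\pi^{-1}\int d\xi\,(E_\xi^2-z^2)^{-1}$. The function $f_1$ is the one that appears in the EFT [3]:

$$
f_1(\varepsilon)=\frac{\sinh\beta\varepsilon}{2\varepsilon\,(\cosh\beta\varepsilon+\cosh\beta\zeta)},\qquad\beta=1/T .
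$$

The black soliton $\Psi_0=-i\Delta\tanh\Delta x$ is therefore a solution at rest for all $T$ and $\zeta$.

Two values of $Y$ will be needed:

$$
Y_0=Y(0),\qquad Y_1=Y(\Delta)=T\sum_z\kappa^{-3}.
$$

The second is four times the curvature of the bulk thermodynamic potential with respect to $\Delta^2$. We assume throughout that $Y_1>0$, which says that $\Delta$ lies on the locally stable branch of the gap equation.

## IV. Results

### 1. Shape of the soliton

The spin density $\delta n=n_\uparrow-n_\downarrow$ in one tube is $T\sum_n[\mathrm{tr}\,\mathcal G(i\omega_n+u+\zeta)-\mathrm{tr}\,\mathcal G(i\omega_n+u-\zeta)]$. We insert Eq. (7) and use the representation

$$
\frac{\kappa_E}{\kappa(z)(z-E)}=\frac1{z-E}-\frac{\kappa_E}\pi\int_{|\varepsilon|>\Delta}\frac{d\varepsilon}{k_\varepsilon|\varepsilon-E|}\,\frac1{z-\varepsilon},\qquad k_\varepsilon=\sqrt{\varepsilon^2-\Delta^2},
$$

which follows from the pole and the discontinuity of the left side. The result is

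$$
\delta n(x)-\delta n(\infty)=\nu\,\frac{\kappa_E}2\,\mathrm{sech}^2\kappa_Ex,\qquad
\nu=\eta(E-u)-\frac{\kappa_E}\pi\int_{|\varepsilon|>\Delta}\frac{\eta(\varepsilon-u)\,d\varepsilon}{k_\varepsilon|\varepsilon-E|}, \tag{10}
$$

where $\eta(\varepsilon)=\sinh\beta\zeta/(\cosh\beta\varepsilon+\cosh\beta\zeta)$. The quantity $\nu$ is the number of excess atoms per tube in the core. Its first term comes from the Andreev states, and its second from the depletion of the continuum.

For the black soliton at rest,

$$
\nu=\frac\Delta\pi\int d\xi\,\frac{\eta(0)-\eta(E_\xi)}{E_\xi^2},\qquad 0<\nu<\tanh\frac{\beta\zeta}2\quad(\zeta>0), \tag{11}
$$

which is the thermal fermion number of a kink [20]. Any imbalance fills the core, and the filling saturates at one atom per tube. At $T=0$ one has $\nu=1$ for all $0<\zeta<\Delta$. The LDA, applied to the same profile, gives instead $2[1-\sqrt{1-\zeta^2/\Delta^2}]$ and misses this quantization.

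### 2. Free energy of a deformed soliton

We now set $u=0$ and evaluate Eq. (5) for an arbitrary admissible field.

First we need the behavior of $a$ at large $z$. Write the upper block of $\Phi$ as $\Gamma$ times the lower block $\Phi_2$. Then

$$
\Gamma'=2iz\Gamma-iQ-i\Gamma Q^\dagger\Gamma,\qquad (\ln\det\Phi_2)'=-i\,\mathrm{tr}(z-Q^\dagger\Gamma).
$$

For $\mathrm{Im}\,z\ge0$ the first equation gives $\Gamma=Q/2z+O(z^{-2})$. Integrating the second, and using $\mathrm{tr}\,Q^\dagger Q=\sum_j|\Psi_j|^2$, we obtain

$$
\ln|a(z)|=\mathrm{Re}\,\frac I{2\kappa}+O(|z|^{-2}). \tag{12}
$$

The same holds in the lower half-plane, because $|a(\bar z)|=|a(z)|$. Indeed, a sharp phase step $\theta$ has $a=[\cos(\theta/2)+(z/\kappa)\sin(\theta/2)]^N$, and the variation formula for $\ln a$ preserves this symmetry.

On the cuts, Eq. (4) gives

$$
\ln|a|=\ell(\varepsilon)\equiv\tfrac12\ln\det(1+B^\dagger B)\ge0 .
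$$

Because the field is smooth, $\ell$ decays faster than any power. Because its tails are exponential, $a$ is meromorphic in $s$ near $s=\pm1$. Hence there are finitely many bound states, and $\ln|a|$ is at most logarithmic at the band edges.

With $b_E=(s-e^{i\varphi})/(s-e^{-i\varphi})$, it follows that

$$
\ln|a(z)|=\sum_i\ln|b_{E_i}(z)|+\mathrm{Re}\,\frac{\kappa(z)}\pi\int_{|\varepsilon|>\Delta}\frac{\mathrm{sgn}(\varepsilon)\,\ell(\varepsilon)\,d\varepsilon}{k_\varepsilon(\varepsilon-z)} . \tag{13}
$$

To see this, note that the difference of the two sides is harmonic in the cut plane. It vanishes on the cuts and at infinity, and is at most logarithmic at $\pm\Delta$, so it is zero.

Comparing the terms of order $1/\omega$ in Eqs. (12) and (13) at $z=i\omega$ gives

$$
\frac I2=-\sum_i\kappa_{E_i}+\frac1\pi\int_{|\varepsilon|>\Delta}\frac{|\varepsilon|\,\ell}{k_\varepsilon}\,d\varepsilon. \tag{14}
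$$

We substitute Eqs. (13) and (14) into Eq. (5) and symmetrize under $z\to-z$. The continuum terms combine through

$$
\frac1\kappa-\frac\kappa{\varepsilon^2-z^2}=\frac{k_\varepsilon^2}{\kappa(\varepsilon^2-z^2)} .
$$

Each bound state contributes $e(E)=-T\sum_z[\kappa_E/\kappa+\ln|b_E|]$, which vanishes at $E=\pm\Delta$. Since $\partial_\varphi\ln|b_E|=\mathrm{Re}[\kappa/(z-E)]$, its derivative is $e'(E)=-\kappa_EE\,Y(E)$. We arrive at

$$
\boxed{\;F[\Psi]=\sum_ie(E_i)+\frac1{2\pi}\int_{|\varepsilon|>\Delta}d\varepsilon\,|\varepsilon|\,k_\varepsilon\,Y(\varepsilon)\,\ln\det(1+B^\dagger B)\;} \tag{15}
$$

with

$$
e(E)=\int_{|E|}^\Delta d\varepsilon\,\varepsilon\sqrt{\Delta^2-\varepsilon^2}\;Y(\varepsilon). \tag{16}
$$

Equation (15) holds for deformations of any size. The hopping enters only through the scattering data, and all the weights are fixed by the single function $Y$.

### 3. Stability range of the soliton

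**Sign of $Y$.** We show that $Y$, multiplied by a positive function, is strictly increasing in $|\varepsilon|$. Put $y=\beta\varepsilon$, $r=y^2$ and $c=\cosh\beta\zeta\ge1$. Up to a positive constant, $1/f_1$ equals

$$
q(r)=y\coth\frac y2+(c-1)\frac y{\sinh y}
=2+\sum_{n\ge1}\frac{4r}{r+r_n}+(c-1)\prod_{n\ge1}\left(1+\frac r{\pi^2n^2}\right)^{-1},
$$

where $r_n=4\pi^2n^2$.

The function $P(r)=(r+r_1)\,q(r)$ is strictly convex for $r\ge0$. In the sum, $(r+r_1)r/(r+r_n)$ is a linear function plus $r_n(r_n-r_1)/(r+r_n)$. In the product, $r+r_1$ cancels the factor $n=2$, and the remaining product is log-convex.

With $r'=\beta^2E_\xi^2$, Eq. (9) becomes

$$
P(r)\,Y(\varepsilon)\propto\int d\xi\left[\frac1{q(r')}\,\frac{P(r')-P(r)}{r'-r}-1\right], \tag{17}
$$

with a positive constant of proportionality. The slope of a chord of a strictly convex function increases with $r$, which proves the claim.

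Since $Y_1>0$, it follows that $Y(\varepsilon)>0$ for all $|\varepsilon|\ge\Delta$. The integral in Eq. (15) is therefore never negative. Inside the gap there are two cases.

* If $Y_0\ge0$, then $e(E)$ has a strict maximum at $E=0$.
* If $Y_0<0$, then $Y$ has exactly one zero $\varepsilon_*$ in $(0,\Delta)$. The function $e$ rises from a local minimum at $E=0$ to maxima at $\pm\varepsilon_*$, and then falls to zero at $\pm\Delta$.

**Threshold.** With $y'=\beta E_\xi$,

$$
(1+c)\,Y_0=\frac\beta\pi\int\frac{d\xi}{E_\xi^2}\left[1-\frac{\sinh y'}{y'}\,\frac{1+c}{\cosh y'+c}\right]. \tag{18}
$$

The right side decreases strictly with $c$. It is positive at $c=1$ and negative for large $c$. For every $\beta\Delta$ there is thus a unique $\zeta_s>0$ such that $Y_0<0$ exactly when $\zeta>\zeta_s$.

At $\zeta=\zeta_s$, Eq. (17) gives $Y(\varepsilon)>0$ for all $\varepsilon\ne0$. Hence $Y_1>0$ and $e(0)>0$ there. The threshold always lies inside the range where the bulk is locally stable, and it is reached before the soliton energy becomes negative.

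For $T\ll\Delta-\zeta$, up to terms exponentially small in $\beta(\Delta-\zeta)$,

$$
Y_1=\frac2{\pi\Delta^2},\qquad Y_0=\frac{1}{2T\Delta\cosh^2(\beta\zeta/2)}-\frac2{\pi\Delta^2}. \tag{19}
$$

The low-temperature threshold is therefore

$$
\cosh^2\frac{\zeta_s}{2T}\simeq\frac{\pi\Delta}{4T},\qquad \zeta_s\simeq T\ln\frac{\pi\Delta}T . \tag{20}
$$

By Eq. (11), this corresponds to a filling $\nu\simeq1-2T/\pi\Delta$. For example, $\zeta_s\simeq0.34\Delta$ at $T=0.1\Delta$. In the opposite limit $\Delta\to0$, the condition $Y_0=0$ becomes $\mathrm{Re}\sum_{n\ge0}(\omega_n-i\zeta)^{-3}=0$, which is the tricritical point.

**Below the threshold.** For $\zeta\le\zeta_s$ the profiles (6) with small $E\neq0$ have $F=Ne(E)<Ne(0)$. The black soliton is not a local minimum.

**Above the threshold.** Let $\zeta>\zeta_s$, and let $\mathcal U$ be the set of fields for which $D$ has exactly $N$ eigenvalues in $(-\varepsilon_*,\varepsilon_*)$. Each of these contributes at least $e(0)$ to Eq. (15). Every other bound state contributes a positive amount, and the integral is non-negative. Therefore

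$$
F[\Psi]\ge Ne(0)=F[\Psi_0]\qquad\text{for all }\Psi\in\mathcal U. \tag{21}
$$

The spectrum of the soliton consists of $N$ zero modes and the continuum. The transformation (2) is unitary, so $\|\delta D\|=\sup_{x,j}|\delta\Psi_j|$. Thus $\mathcal U$ contains every field with

$$
\sup_{x,j}|\Psi_j-\Psi_0|<\min(\varepsilon_*,\Delta-\varepsilon_*).
$$

The soliton is a local minimum, in a neighborhood whose size depends neither on $N$ nor on $h$.

A continuous path can leave $\mathcal U$ only if an eigenvalue reaches $\pm\varepsilon_*$. At the first such point, Eq. (15) exceeds $Ne(0)$ by at least $e(\varepsilon_*)-e(0)$ if the level comes from inside. It exceeds it by at least $e(\varepsilon_*)$ if the level comes from outside. Every route to the uniform state, including routes through vortex formation, must therefore cross a barrier of at least

$$
F_b=e(\varepsilon_*)-\max\{e(0),0\}>0 . \tag{22}
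$$

At $T=0$ and $0<\zeta<\Delta$ one finds $\varepsilon_*=\zeta$ and

$$
e(E)=\frac2\pi\left[\kappa_E+E\arcsin\frac E\Delta\right]-\max(|E|,\zeta).
$$

This reproduces the known soliton energy $2\Delta/\pi-\zeta$ per tube [11]. For $\zeta\le2\Delta/\pi$ it gives

$$
F_b=\frac2\pi\left[\sqrt{\Delta^2-\zeta^2}+\zeta\arcsin\frac\zeta\Delta-\Delta\right].
$$

**Bending costs energy.** It remains to exclude neutral snake modes. For a localized perturbation $\lambda\,\delta\Psi$, write $F=F[\Psi_0]+\lambda^2F_2+\dots$ and $B=\lambda B_1+\dots$. Equation (15) and Fatou's lemma give

$$
F_2\ge\frac1{2\pi}\int_{|\varepsilon|>\Delta}d\varepsilon\,|\varepsilon|\,k_\varepsilon\,Y(\varepsilon)\,\mathrm{tr}\,B_1^\dagger B_1 . \tag{23}
$$

Let $X=e^{ihx}(\mathrm{Re}\,\delta\Psi)e^{-ihx}$ and $Z=e^{ihx}(\mathrm{Im}\,\delta\Psi)e^{-ihx}$, so that $\delta D=\sigma_1X-\sigma_2Z$. With $t=\tanh\Delta x$ and $\chi_\pm=(1,\pm1)^T/\sqrt2$, the scattering states of the soliton are

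$$
\psi_k=e^{ikx}\left[\chi_-+\chi_+\frac{k+i\Delta t}\varepsilon\right],\qquad \varepsilon=\pm\sqrt{k^2+\Delta^2}.
$$

The Born amplitude is proportional to $\int\psi_k^\dagger\,\delta D\,\psi_{-k}\,dx$, that is,

$$
B_1\propto\int dx\,e^{-2ikx}\left\{\left[\varepsilon^2+(k-i\Delta t)^2\right]X+2i\varepsilon\,(k-i\Delta t)\,Z\right\}.
$$

If $F_2=0$, this vanishes for all $k$ and both signs of $\varepsilon$, so the two terms vanish separately. Integration by parts then yields

$$
X''+2\Delta tX'=0,\qquad Z'+2\Delta tZ=0 .
$$

The only localized solutions are $X=0$ and $Z=Z_0\,\mathrm{sech}^2\Delta x$, with a constant matrix $Z_0$.

Since $\delta\Psi$ is diagonal, $e^{-ihx}Z_0e^{ihx}$ must be diagonal for all $x$. Hence both $Z_0$ and $[h,Z_0]$ are diagonal, which forces $h_{jl}(Z_{0,jj}-Z_{0,ll})=0$. In a connected array $Z_0$ is then a multiple of the identity, and $\delta\Psi$ is a rigid translation. Every other localized deformation, and in particular every snake mode, has $F_2>0$.

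This stabilization cannot occur in a second-order gradient theory with positive stiffness, such as that of Ref. [4]. There, a perturbation in quadrature with the black soliton is governed by a Schrödinger operator. Phase invariance makes the soliton profile a zero-energy solution of this operator. The profile has a node, so by Sturm's theorem there is a negative mode at every imbalance.

### 4. Dynamical properties

**Absence of growing modes.** Let $\zeta>\zeta_s$, and suppose that the linearized time-dependent BdG equations have a solution $\delta H=Ve^{-i\Omega t}+\text{h.c.}$ with $\mathrm{Im}\,\Omega>0$. Here $V$ has the off-diagonal entries $\delta_1$ and $\delta_2$.

Label the eigenstates of $H_\pm$ by $m,n$, with energy differences $\omega_{mn}$ and occupations $f_m$. The density matrix responds as $V_{mn}(f_n-f_m)/(\Omega-\omega_{mn})$. Contracting the linearized gap equation with $V^\dagger$ gives

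$$
\frac1g\int dx\sum_j\left(|\delta_{1j}|^2+|\delta_{2j}|^2\right)=\sum_{mn}|V_{mn}|^2\frac{f_n-f_m}{\omega_{mn}-\Omega}.
$$

Introduce $w_{mn}=(f_n-f_m)/\omega_{mn}\ge0$, understood as a derivative for degenerate levels, and write $V=V_1+iV_2$ with $V_{1,2}$ Hermitian. Separating the static response, we obtain

$$
\frac{2\left(F_2[V_1]+F_2[V_2]\right)}\Omega=\sum_{mn}\frac{w_{mn}|V_{mn}|^2}{\omega_{mn}-\Omega}. \tag{24}
$$

The imaginary part of the left side is non-positive, while that of the right side is non-negative. Thus all $w_{mn}|V_{mn}|^2$ vanish, and the preceding equation gives $V=0$. There is no growing mode at any transverse wavelength.

The protection extends beyond linear order. The time-dependent BdG equations conserve the energy, the particle numbers and the entropy, and hence the nonequilibrium free energy $\mathcal F$. The Gibbs variational principle gives $\mathcal F\ge F[\Psi(t)]$. A state that starts in $\mathcal U$ with $\mathcal F<Ne(0)+F_b$ therefore cannot leave it by a continuous evolution. The same is true if relaxation lowers $\mathcal F$.

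At $T=0$ the local stability carries over to moving solitons. For $k_F|v_S|<\min(\zeta,\Delta-\zeta)$, the Doppler shift changes no occupation number of the soliton or of nearby fields. The profile $\Psi_0$ then remains a local minimum of the comoving free energy, and it travels with its phase jump locked at $\pi$.

**Effective mass.** On a ring of length $L$ the counterflow has phase gradient $2\varphi/L$. It shifts $z$ by $-\varphi/L$ in the bulk term $L\kappa(z)$ of the log-determinant. The comoving free energy of the profile (6) is therefore

$$
G=-NT\sum_z\Lambda,\qquad \Lambda=\ln b_E+\frac{\kappa_E+\varphi z}{\kappa},
$$

where the real part is understood. One finds $\partial_\varphi G=N\kappa_E^2W$, in agreement with Eq. (8), and

$$
\partial_z\Lambda=\frac{\kappa_E}{\kappa(z-E)}+\frac{\kappa_Ez+\varphi\Delta^2}{\kappa^3},\qquad \Delta\,\partial_\Delta\Lambda=-z\,\partial_z\Lambda .
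$$

Differentiating Eq. (3) with respect to $u$ gives $T\sum_zz\kappa^{-3}=\Delta\Delta'\,T\sum_z\kappa^{-3}$, where $\Delta'=d\Delta/du$. Using this relation and $W=0$, we obtain the momentum of the soliton:

$$
\mathcal P_S=-\frac{dG}{dv_S}=Nk_F\,\varphi\,\Delta^2(1-\Delta'^2)\,T\sum_z\kappa^{-3}. \tag{25}
$$

The coefficient of $\varphi$ is even in $u$. At $E=u=0$ we have $\partial_EW=Y_0$ and $\partial_uW=-(Y_0+Y_1)$. Equation (8) then gives $dE/du=1+Y_1/Y_0$, and $d\varphi/du=-\Delta^{-1}dE/du$. The effective mass $M_S=d\mathcal P_S/dv_S$ at rest is

$$
M_S=-Nk_F^2\,\Delta\,Y_1\left(1+\frac{Y_1}{Y_0}\right). \tag{26}
$$

The mass is negative for $\zeta<\zeta_s$. It diverges at $\zeta_s$ and is positive while $-Y_1<Y_0<0$. For $T\ll\Delta-2\zeta$, Eq. (19) gives, with $m$ the atomic mass,

$$
M_S\simeq-\frac{4Nm}\pi\,\frac{E_F}\Delta\left[1-\frac{4T}{\pi\Delta}\cosh^2\frac\zeta{2T}\right]^{-1}. \tag{27}
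$$

At $\zeta=0$ and $T\to0$ this is the mass of Efimkin and Galitski [14]. In Ref. [4] the mass is negative, and on the BCS side its modulus decreases with imbalance. Here the modulus grows until the sign reverses. The hydrodynamic dispersion of a snake mode, $\Omega^2=F[\Psi_0]\,q_\perp^2/M_S$ [1,21], changes sign at the same point, consistently with Section IV.3.

### 5. Validity range of the treatment

The results are exact for the mean-field model (1), at every temperature at which the bulk is a locally stable superfluid. The model is the leading order in $\Delta/E_F$ and $\|h\|/E_F$. It neglects the curvature of the dispersion along the tubes, which adds a small contribution to the mass. This contribution matters once Eq. (27) has become exponentially small.

The proof uses the fact that all transverse modes share one longitudinal velocity. It does not cover the isotropic gas or the unitary and BEC regimes treated in Refs. [4,7]. Equation (22) is a lower bound on the barrier, and we have not calculated thermal lifetimes above the threshold or decay rates below it.

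## V. Conclusions

We have determined how unpaired atoms fill a dark soliton in an array of coupled superfluid tubes, including the low-temperature BCS regime that the gradient expansion cannot reach. The filling is given by Eq. (10) and saturates at one atom per tube.

The main result is that this filling removes the snake instability altogether. On a locally stable background, the black soliton is a local minimum of the three-dimensional free energy exactly when $\zeta>\zeta_s$, where $\zeta_s$ is the zero of Eq. (18). This holds for every transverse size and hopping pattern, and the soliton is then protected by the barrier (22). The effective mass passes through a pole at the same threshold.

Since $\zeta_s\simeq T\ln(\pi\Delta/T)$ vanishes at zero temperature, a small difference of chemical potentials suffices in a cold gas. The prediction could be tested by imprinting a phase step on the lattice-confined gases of Ref. [15] and varying the filling of the core.
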